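# Why the SabraT shell model of turbulent thermal convection has no Bolgiano–Obukhov range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that buoyancy controls the scaling in some shell models of convection but not in others. We find a property of the equations that rules out such control. When velocity and temperature are advected by the same operator, as in the SabraT model, the nonlinear terms conserve the heat flux, while buoyancy produces it at a positive rate. For driving by white noise, by a mean temperature gradient, or by both, this gives an exact cascade law. We deduce, without a closure, that the shell Richardson numbers have a bounded sum over the inertial range. This excludes Bolgiano–Obukhov scaling, with or without refined-similarity corrections. With a mean gradient and weak noise, we also prove that the Nusselt number grows at least as $\mathrm{Ra}^{1/2}(\log \mathrm{Ra})^{-5}$.

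## I. Introduction

A long-standing question in turbulent convection is whether the fluctuations follow Bolgiano–Obukhov (BO) scaling [1] or Kolmogorov (K41) scaling (see [2] for a review). Shell models [3] give access to a wide range of scales, but they do not agree on the answer. Brandenburg's model shows BO scaling for some parameters [4], whereas the model of Jiang and Liu shows K41 scaling [5].

Ching, Guo and Cheng [6] related this difference to the size of the buoyancy term. They called buoyancy significant in a shell if its mean power there exceeds the mean energy dissipation rate. In their simulations, BO scaling appeared when most shells passed this test. In the SabraT model only the largest scales passed it, for every parameter value tried. They also proposed conditional statistics as a way to recognize an active scalar.

Xing, Liu and Guo [7] found numerically that BO scaling is also absent from the two-dimensional-like SabraT family. Kumar and Verma [8] obtained K41 scaling in another model and explained it by the measured signs of the energy flux and the buoyancy power. Ching and Ko [9] found $\mathrm{Nu}\sim(\mathrm{Ra}\,\mathrm{Pr})^{1/2}$ in Brandenburg's model with a drag. These conclusions rest on simulations and scaling arguments.

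In this paper, we derive the irrelevance of buoyancy from the equations of motion. The proof covers the SabraT model for all values of its two free coefficients and all Prandtl numbers. It also covers a family of Brandenburg models with arbitrary $b/a$. We then bound the dissipation from below and show that the test for an active scalar needs an amendment.

Our tool is the heat-flux budget, which is standard in turbulence modelling [10]. Linear advection operators that reproduce the Sabra nonlinearity are also known [11], and noise has been used by Földes and Park [12] to bound Nu from below in Rayleigh–Bénard convection. To our knowledge, the consequences of the sign of the production term obtained below are new.

## II. Shell models with a third conservation law

Let $k_n=2^nk_0$ with $0\le n\le N-1$, and set all variables outside this range to zero. We write $\phi_n\cdot\psi_n=\mathrm{Re}(\phi_n\psi_n^*)$ and $\phi\cdot\psi=\sum_n\phi_n\cdot\psi_n$. The equations are

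$$\dot u_n=[B(u)u]_n+\Pi_n(u)-\nu k_n^2u_n+\alpha g\,\theta_n,\tag{1}$$

$$\dot\theta_n=[B(u)\theta]_n-\kappa k_n^2\theta_n+\beta u_n+f_n .\tag{2}$$

Here $\nu,\kappa,\alpha g>0$, and $\beta\ge0$ is an unstable mean gradient. Reference [6] has $\beta=0$, while [8,9] have $\beta>0$. As in [6], there is no drag.

The forcing acts on shells $n\le n_f$. Until Sec. VI, its real components are independent white noises $\sigma_j\dot W_j$, and $\sigma^2=\sum_j\sigma_j^2$ may be zero.

The operator $B(u)$ advects the temperature, and $\Pi$ is the remainder of the velocity nonlinearity. Conservation of entropy and energy means

$$\phi\cdot B(u)\psi=-\psi\cdot B(u)\phi,\qquad u\cdot\Pi(u)=0.\tag{3}$$

Thus $\Pi$ plays the part of the pressure force. We call a model **matched** if $\Pi=0$.

In the SabraT model of [6],

$$\begin{aligned}[B(u)\phi]_n=ik_n\big[&4\tau\,u_{n+1}^*\phi_{n+2}+(2-4\tau)\,u_{n+2}\phi_{n+1}^*\\&+(1-\delta-2\tau)\,u_{n-1}^*\phi_{n+1}-(1-2\tau)\,u_{n+1}\phi_{n-1}^*\\&+\tau\,u_{n-1}\phi_{n-2}+\big(\tfrac{1-\delta}{2}-\tau\big)u_{n-2}\phi_{n-1}\big].\end{aligned}$$

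In $\phi\cdot B(u)\phi$, after shifting $n$, the first term cancels the fifth, the second the fourth, and the third the sixth. Polarization then gives (3). Putting $\phi=u$ gives

$$[B(u)u]_n=2ik_n\Big(u_{n+1}^*u_{n+2}-\frac\delta2u_{n-1}^*u_{n+1}+\frac{1-\delta}{4}u_{n-1}u_{n-2}\Big),$$

which is exactly the velocity nonlinearity used in [6]. Hence **the SabraT model is matched for all $\delta$ and $\tau$.**

In the Brandenburg model the variables are real, and

$$[B(u)\phi]_n=\tilde ak_n(u_{n-1}\phi_{n-1}-2u_n\phi_{n+1})+\tilde bk_n(u_n\phi_{n-1}-2u_{n+1}\phi_{n+1}),$$

$$\Pi_n=(a-\tilde a)k_n(u_{n-1}^2-2u_nu_{n+1})+(b-\tilde b)k_n(u_nu_{n-1}-2u_{n+1}^2).$$

This model is matched when $(\tilde a,\tilde b)=(a,b)$. The BO run of [6], with $a=0.01$ and $\tilde a=1$, is far from matched.

Let $P_n$ project on the shells $m<n$, let $Q_n=1-P_n$, and put $\bar\phi_n^2=\sum_{m=n-2}^{n+1}|\phi_m|^2$. Let $K$ be the sum of the moduli of the numerical coefficients in $[B(u)\phi]_n/k_n$. Estimating term by term gives

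$$|P_n\phi\cdot B(u)Q_n\psi|\le Kk_n\bar u_n\bar\phi_n\bar\psi_n,\tag{4}$$

$$|P_{n+1}B(u)\phi|\le Kk_n|P_{n+3}u|\,|P_{n+3}\phi|.\tag{5}$$

In the Brandenburg model we also have $|\Pi_n|\le\mu k_n\bar u_n^2$, where $\mu=|a-\tilde a|+2|b-\tilde b|$.

Brackets denote the average in any statistically stationary state with finite second moments and $\theta\not\equiv0$. We define

$$U^2=\langle|u|^2\rangle,\quad\Theta^2=\langle|\theta|^2\rangle,\quad\epsilon=\nu\sum_nk_n^2\langle|u_n|^2\rangle,\quad\chi=\kappa\sum_nk_n^2\langle|\theta_n|^2\rangle,$$

$$M=\frac{\nu+\kappa}{2\sqrt{\nu\kappa}}=\frac{1+\mathrm{Pr}}{2\sqrt{\mathrm{Pr}}}.$$

The energy and entropy budgets read

$$\epsilon=\alpha g\langle u\cdot\theta\rangle,\qquad\chi=\beta\langle u\cdot\theta\rangle+\sigma^2/2.\tag{6}$$

Now apply Itô's formula to $P_nu\cdot P_n\theta$, the heat flux carried by the first $n$ shells. There is no Itô correction, since (1) contains no noise, and the stochastic integral has mean zero. By (3), advection within these shells cancels. What remains is the transfer

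$$F_c(k_n)=-P_nu\cdot B(u)Q_n\theta-P_n\theta\cdot B(u)Q_nu .$$

Whenever the cubic terms are integrable, we obtain the exact law

$$\langle F_c(k_n)\rangle=\alpha g\langle|P_n\theta|^2\rangle+\beta\langle|P_nu|^2\rangle+\langle P_n\theta\cdot\Pi\rangle-D_n,\tag{7}$$

where $D_n=(\nu+\kappa)\sum_{m<n}k_m^2\langle u_m\cdot\theta_m\rangle$.

The first two terms on the right are nonnegative. In a matched model, the heat flux that they produce can be destroyed only by molecular dissipation.

## III. The buoyancy scale

A BO range is expected at scales larger than the Bolgiano length $L_B=\epsilon^{5/4}\chi^{-3/4}(\alpha g)^{-3/2}$. We first show that there is no room for it.

**Result 1.** *In a matched model,*

$$\alpha g\,\Theta^2+\beta U^2=D_N\le2M\sqrt{\epsilon\chi}.\tag{8}$$

*In particular, $\Theta^2\le2M\chi^{4/5}(\alpha g)^{-2/5}L_B^{2/5}$.*

*Proof.* Take $n=N$ in (7). The cubic terms then vanish identically. The Cauchy–Schwarz inequality gives $D_N\le(\nu+\kappa)(\epsilon/\nu)^{1/2}(\chi/\kappa)^{1/2}$. The last statement follows from the definition of $L_B$. ∎

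Suppose a BO range begins at a shell with $\langle|\theta_n|^2\rangle\ge c_\theta\chi^{4/5}(\alpha g)^{-2/5}k_n^{-2/5}$. Result 1 forces $k_nL_B\ge(c_\theta/2M)^{5/2}$. The range therefore spans at most $\frac52\log_2(2M/c_\theta)$ octaves before reaching $1/L_B$, however small the viscosity is.

Next we compare buoyancy with inertia in each shell, using the Richardson number

$$\mathrm{Ri}_n=\frac{\alpha g\,\langle\bar\theta_n^2\rangle^{1/2}}{k_n\langle\bar u_n^4\rangle^{1/2}} .$$

We call shell $n$ *inertial* if

$$\langle|P_n\theta|^2\rangle\ge\Theta^2/2\qquad\text{and}\qquad D_n\le\alpha g\Theta^2/4 .\tag{9}$$

The first condition places the shell beyond the scales that hold half of the entropy. The second says that dissipation is not yet important. Since

$$|D_n|\le(\nu+\kappa)k_{n-1}(\epsilon/\nu)^{1/2}\Theta=M\sqrt{\kappa\epsilon}\,k_n\Theta,$$

the second condition holds at least up to $k_n=\alpha g\Theta/(4M\sqrt{\kappa\epsilon})$.

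**Result 2.** *(a) In a matched model, every inertial shell satisfies*

$$\mathrm{Ri}_n\le8K\frac{\langle\bar\theta_n^2\rangle}{\Theta^2},\qquad\text{and hence}\qquad\sum_{n\ \mathrm{inertial}}\mathrm{Ri}_n\le32K .\tag{10}$$

*(b) In any Brandenburg model, every inertial shell satisfies*

$$\min_{m\le n}\mathrm{Ri}_m\le16\mu+8K\frac{\langle\bar\theta_n^2\rangle}{\Theta^2}.\tag{11}$$

*Proof.* (a) We may assume $\langle\bar u_n^4\rangle<\infty$, since otherwise $\mathrm{Ri}_n=0$. By (4) and the Cauchy–Schwarz inequality, $F_c(k_n)$ is then integrable. Combining this estimate with (7) and (9) gives

$$\frac{\alpha g\Theta^2}{4}\le\langle F_c(k_n)\rangle\le2Kk_n\langle\bar u_n^4\rangle^{1/2}\langle\bar\theta_n^2\rangle^{1/2}=\frac{2K\alpha g\langle\bar\theta_n^2\rangle}{\mathrm{Ri}_n}.\tag{12}$$

This is the first inequality in (10). The second follows from $\sum_n\langle\bar\theta_n^2\rangle\le4\Theta^2$.

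(b) Let $r$ be the minimum in (11), and assume $r>0$. The same estimate gives $\langle|\theta_m\Pi_m|\rangle\le\mu\alpha g\langle\bar\theta_m^2\rangle/r$ for $m<n$. Thus (7) and (9) yield

$$\Theta^2/4\le\big(2K\langle\bar\theta_n^2\rangle+4\mu\Theta^2\big)/r,$$

which is (11). ∎

The bound $32K$ is independent of $\nu$, $\kappa$, $N$, $\alpha g$ and the strength of the driving.

The BO scaling with intermittency corrections described in [6] is

$$\langle|u_n|^p\rangle\sim\langle|F_\theta|^{p/5}\rangle k_n^{-3p/5},\qquad\langle|\theta_n|^p\rangle\sim\langle|F_\theta|^{2p/5}\rangle k_n^{-p/5},$$

where $F_\theta(k_n)=-P_n\theta\cdot B(u)Q_n\theta$ is the entropy transfer rate. These relations make $k_n^2\langle|u_n|^4\rangle/\langle|\theta_n|^2\rangle$ independent of $n$, whatever the statistics of $F_\theta$. They therefore keep $\mathrm{Ri}_n$ above some constant $r>0$. By (10), a matched model allows this on at most $32K/r$ inertial shells.

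By (11), a Brandenburg model can keep $\mathrm{Ri}_n\ge r$ from the largest scale through an arbitrarily long inertial range only if $\mu\ge r/16$. A large $b/a$ is therefore not sufficient for BO scaling.

Suppose that $\langle|u_n|^p\rangle\sim k_n^{-\zeta_p}$ and $\langle|\theta_n|^p\rangle\sim k_n^{-\xi_p}$ hold on inertial ranges of unbounded length, with uniform prefactors and with $\Theta$ bounded below. For a matched model, (12) then gives

$$\zeta_4+\xi_2\le2 .\tag{13}$$

The K41 values give equality. The BO values give $14/5$.

We now turn to the criterion of [6], under which buoyancy is significant in shell $n$ if $|\alpha g\langle u_n\cdot\theta_n\rangle|>\epsilon$. The number of such shells is less than

$$S=\frac1\epsilon\sum_n|\alpha g\langle u_n\cdot\theta_n\rangle|\le\frac{\alpha gU\Theta}{\epsilon}.\tag{14}$$

**Result 3.** *Consider a matched model.*

*(a) If $\beta>0$, then*

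$$S\le M\Big(1+\frac{\alpha g\sigma^2}{2\beta\epsilon}\Big)^{1/2}.$$

*(b) If $\beta=0$ and $\Omega=Kk_{n_f}U+\kappa k_{n_f}^2$, then $\chi=\sigma^2/2$ and*

$$\epsilon\ge\frac{(\alpha g)^2\chi}{36M^2\Omega^2},\qquad S\le\frac{21M^2U\Omega^{3/2}}{\alpha g\,\chi^{1/2}}.$$

*Proof.* (a) Equation (8) implies $\sqrt{\alpha g\beta}\,U\Theta\le M\sqrt{\epsilon\chi}$. Hence $S\le M(\alpha g\chi/\beta\epsilon)^{1/2}$, and (6) gives the claim.

(b) Let $x_j$ be a forced real component of $\theta$, with drift $b_j$ and mean square $s_j^2$. Apply Itô's formula to $h(x_j)=(x_j^2+2s_j^2)^{1/2}$. Since $|h'|\le1$, stationarity gives

$$\tfrac12\sigma_j^2\langle h''\rangle\le\langle|b_j|\rangle.$$

The function $h''=2s_j^2(x_j^2+2s_j^2)^{-3/2}$ is convex in $x_j^2$, so Jensen's inequality gives $\langle h''\rangle\ge2/(3^{3/2}s_j)$. Thus $\sigma_j^2\le3^{3/2}s_j\langle|b_j|\rangle$. Summing over $j$ and using (5),

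$$2\chi\le3^{3/2}\,\Theta\,\Big\langle\Big(\sum_jb_j^2\Big)^{1/2}\Big\rangle\le3^{3/2}\,\Theta^2\Omega .$$

Therefore $\Theta^2\ge\chi/(3\Omega)$. Equation (8) gives $\epsilon\ge(\alpha g)^2\Theta^4/(4M^2\chi)$. These two inequalities and (14) yield both claims. ∎

With a mean gradient and no noise, fewer than $M$ shells are significant, and at $\mathrm{Pr}=1$ none is. With noise alone, take $\nu\to0$ at fixed Pr. Then $\epsilon$ stays bounded below and the number of significant shells stays bounded, provided the kinetic energy stays bounded. Both K41 and BO scaling presuppose bounded energy. Results 1 and 2 do not need it.

## IV. The dissipation rate

For $\beta>0$, we can bound $\epsilon$ from below with no assumption on the energy. Some noise is needed, since otherwise $u=\theta=0$ is a solution, but the bound depends only logarithmically on its amplitude.

Choose units with $\alpha g=\beta=k_0=1$, and put $\ell=\log_2(1/\sigma)$. In this section, $c$ and $C$ denote positive constants that depend only on $K$, $n_f$ and Pr.

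**Result 4.** *In a matched model, if $0<\sigma\le c$ and $\max(\nu,\kappa)\le c\,\ell^{-4}$, then*

$$\epsilon\ge c\,\ell^{-5}.\tag{15}$$

*For every initial condition, the same bound holds for*

$$\liminf_{T\to\infty}\frac1T\int_0^T\nu\sum_nk_n^2\,\mathbb E|u_n|^2\,dt .$$

The idea is that a small total energy would make the nonlinear terms in the first shells much weaker than the noise. They could then not hold back the linear instability.

*Proof.* Put $z=(u,\theta)$. By (6) and (8),

$$\langle|z|^2\rangle\le2M(\epsilon+\sigma^2/2).$$

For small $\sigma$, it therefore suffices to show that $\langle|z|^2\rangle\ge c\,\ell^{-5}$.

Let $j_0=\lceil n_f/2\rceil+1$, and choose the integer $J$ with $\ell\le2^{J-j_0}<2\ell$. The hypothesis ensures that $\max(\nu,\kappa)k_n^2\le1/2$ for $n\le2J$.

*Step 1: an integral inequality.* For $n\le2J$, the linear part of (1) and (2) is the symmetric matrix

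$$\begin{pmatrix}-\nu k_n^2&1\\1&-\kappa k_n^2\end{pmatrix}.$$

It has one eigenvalue $\lambda\in[\frac12,1]$ and one that is at most $-1$. The unstable unit eigenvector $e=(e_u,e_\theta)$ satisfies $e_u=(\lambda+\kappa k_n^2)e_\theta$, so $e_\theta^2\ge1/4$.

Take the stationary solution for all real $t$. Integrate the stable components from $-\infty$ and the unstable ones from $+\infty$. The end terms vanish in mean by stationarity. On these shells we obtain

$$z(t)=\int G(t-s)\,\mathcal N(s)\,ds+\Xi(t),\qquad\|G(t)\|\le e^{-|t|/2}.$$

Here $\mathcal N=(B(u)u,B(u)\theta)$, and $\Xi$ is the convolution of $G$ with the noise, so $\mathbb E|\Xi|^2\le2\sigma^2$.

Put $Z_j=|P_{2j+1}z|$. By (5), $|P_{2j+1}\mathcal N|\le K4^jZ_{j+1}^2$. Thus, for $j<J$,

$$Z_j(t)\le K4^j\int e^{-|t-s|/2}Z_{j+1}^2(s)\,ds+|\Xi(t)|.\tag{16}$$

*Step 2: a quadratic recursion.* Set $\gamma_j=2^{-j-1}$, and define

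$$X_j^2=\int e^{-\gamma_j|t|}Z_j^2\,dt,\qquad w^2=\int e^{-\gamma_J|t|}|\Xi|^2\,dt .$$

Multiply (16) by $e^{-\gamma_j|t|/2}=e^{-\gamma_{j+1}|t|}$. Since $\gamma_{j+1}\le1/4$,

$$e^{-\gamma_{j+1}|t|}e^{-|t-s|/2}\le e^{-|t-s|/4}e^{-\gamma_{j+1}|s|}.$$

The $L^2$ norm of $e^{-|t|/4}$ is 2. Young's convolution inequality therefore gives $X_j\le2K4^jX_{j+1}^2+w$. With $y_j=K4^jX_j/8$ and $\eta=K4^Jw/8$, this becomes

$$y_j\le y_{j+1}^2+\eta .\tag{17}$$

Because $\int e^{-\gamma_J|t|}dt=2^{J+2}$ and $32^J\le C\ell^5$, we have

$$\mathbb E\,y_J^2\le C\ell^5\langle|z|^2\rangle,\qquad\mathbb E\,\eta^2\le C\ell^5\sigma^2.\tag{18}$$

Suppose that $\mathbb E\,y_J^2\le1/64$. By Markov's inequality, there is an event $\mathcal A$ of probability at least $1/2$ on which $y_J\le1/4$ and $\eta\le C\ell^{5/2}\sigma\le1/8$. On $\mathcal A$, downward induction in (17) gives

$$y_j\le\tfrac12\,2^{-2^{J-j}}+2\eta .$$

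The induction step uses $(x+2\eta)^2+\eta\le2x^2+8\eta^2+\eta\le2x^2+2\eta$. Hence $y_{j_0}\le\sigma+2\eta$, and so

$$X_{j_0}^2\le C\ell^5\sigma^2\quad\text{on }\mathcal A.\tag{19}$$

*Step 3: the noise contradicts (19).* Choose the real component of $\theta$ with the largest noise amplitude $\sigma_\ast$, so that $\sigma_\ast^2\ge\sigma^2/(2n_f+2)$. Pair it with the corresponding component of $u$, and let $p$ be the projection of this pair on $e$. The formula of Step 1 reads

$$p(0)+Y=-\int_0^\infty e^{-\lambda s}\,(e\cdot\mathcal N)(s)\,ds,\qquad Y=e_\theta\sigma_\ast\int_0^\infty e^{-\lambda s}\,dW_\ast .$$

Since $n_f\le2(j_0-1)$, the integral of $e\cdot\mathcal N$ is at most $K4^{j_0-1}X_{j_0}^2$ in modulus. By (19), $|p(0)+Y|\le C\ell^5\sigma^2$ with probability at least $1/2$.

But $Y$ is independent of $p(0)$, and it is Gaussian with variance at least $\sigma_\ast^2/8$. The probability of that inequality is therefore at most $C\ell^5\sigma$, which is less than $1/2$ for small $\sigma$. This contradiction shows that $\mathbb E\,y_J^2>1/64$. Now (18) gives $\langle|z|^2\rangle\ge c\,\ell^{-5}$, which proves (15).

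*Step 4: arbitrary initial data.* If the lower limit is infinite, there is nothing to prove. Otherwise take a sequence of times that attains it. Along this sequence the time averages of $\mathbb E|u|^2$ are bounded. So are those of $\mathbb E|\theta|^2$, because

$$\frac{d}{dt}\mathbb E|\theta|^2\le-\kappa\,\mathbb E|\theta|^2+\kappa^{-1}\mathbb E|u|^2+\sigma^2 .$$

By the Krylov–Bogoliubov theorem, a subsequence of the time-averaged laws converges to a stationary state. By Fatou's lemma, this state has finite second moments, and its $\epsilon$ does not exceed the lower limit. Applying (15) to it completes the proof. ∎

With the definitions of [9], $\mathrm{Ra}=1/(\nu\kappa)$ and $\mathrm{Nu}=1+\epsilon/\kappa$. Take $\sigma=\mathrm{Ra}^{-q}$ with any fixed $q>0$. At fixed Pr and large Ra, (15) gives

$$\mathrm{Nu}\ge c\,\frac{(\mathrm{Ra}\,\mathrm{Pr})^{1/2}}{(q\log\mathrm{Ra})^5}.\tag{20}$$

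This is the ultimate-state scaling as a lower bound, up to the logarithm. In stationary states we also have $\chi\le2\epsilon$, so $L_B\ge c\,\ell^{-5/2}$ and $S\le\sqrt2M$.

We do not claim an upper bound on Nu, or that stationary states always exist for $\beta>0$. The SabraT model has exponentially growing single-shell solutions, like those of homogeneous convection [13].

## V. The test for an active scalar

The test proposed in [6] examines the temperature structure functions at fixed $F_\theta$. Temperature is declared active if their exponents are linear in $p$. This presupposes that, when buoyancy is insignificant, the energy transfer rate $F_u(k_n)=-P_nu\cdot B(u)Q_nu$ still fluctuates at fixed $F_\theta$. That can fail.

**Result 5.** *In a matched model with $\mathrm{Pr}=1$, $\beta>0$ and $\sigma=0$, every stationary state satisfies $\theta=(\beta/\alpha g)^{1/2}u$. Consequently, $\xi_p=\zeta_p$ for all $p$, and*

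$$\big\langle|\theta_n|^p\,\big|\,F_\theta=x\big\rangle=\Big(\frac{\beta}{\alpha g}\Big)^{p/2}\big\langle|u_n|^p\,\big|\,F_u=\alpha gx/\beta\big\rangle.\tag{21}$$

*Proof.* Put $\omega=\sqrt{\alpha g\beta}$ and $\phi=\sqrt{\alpha g}\,\theta-\sqrt\beta\,u$. Equations (1) and (2) give

$$\dot\phi_n=[B(u)\phi]_n-(\nu k_n^2+\omega)\phi_n .$$

By (3), $|\phi(t)|\le e^{-\omega t}|\phi(0)|$ for every solution. Hence $\phi=0$ in a stationary state. It follows that $F_\theta=(\beta/\alpha g)F_u$ at every instant, which gives (21). ∎

The refined similarity hypothesis for the velocity is assumed in [6] and supported numerically for the Sabra model in [14]. Under that hypothesis, the right side of (21) scales as $k_n^{-p/3}$. The test would then declare temperature active, although by Result 3 buoyancy is significant in no shell. The test should therefore require the specific exponents $p/5$.

## VI. Time-correlated forcing

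For a general stationary forcing and $n>n_f$, the right side of (7) gains the single term $\Gamma=\langle f\cdot u\rangle$. The proofs of Results 1 and 2 still apply, with doubled constants, whenever

$$\Gamma\ge-\alpha g\Theta^2/8.\tag{22}$$

For Ornstein–Uhlenbeck forcing with correlation time $t_c$, stationarity of $f\cdot u$ gives $\Gamma=t_c\langle f\cdot\dot u\rangle$. Hence

$$|\Gamma|\le t_c^{1/2}\big(t_c\langle|f|^2\rangle\big)^{1/2}\langle|P_{n_f+1}\dot u|^2\rangle^{1/2}.$$

At fixed noise intensity $t_c\langle|f|^2\rangle$, condition (22) holds for small $t_c$, provided the forced shells have bounded mean-square acceleration and $\Theta$ stays bounded below. The SabraT runs of [6] used time-correlated noise, so our results apply to those runs subject to (22).

Some condition on the forcing is needed, at least in the inviscid model. Take SabraT with $0<\delta<1$, $N=\infty$ and $\nu=\kappa=\beta=0$. Put $u_n=-ik_n^{-3/5}$ and $\alpha g\theta=-B(u)u$, so that $\dot u=0$. With $\rho=2^{-9/5}$, we find for $n\ge2$

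$$\alpha g\,\theta_n=\frac{2i}{\rho}\Big(\frac12-\rho\Big)\Big(\rho+\frac{1-\delta}{2}\Big)k_n^{-1/5}\ne0 .$$

For $n\ge4$, the flux $F_\theta(k_n)$ is independent of $n$, so $\theta_n\cdot[B(u)\theta]_n=0$. Both factors are purely imaginary, and hence $[B(u)\theta]_n=0$. The constant forcing $f=-B(u)\theta$, which acts only on $n\le3$, therefore sustains an exact BO solution.

## VII. Conclusions

We have traced the absence of BO scaling in the SabraT model to a third conservation law. Buoyancy produces heat flux at a positive rate, and a matched model must carry it to the dissipative scales. A BO velocity field is too weak to do so. For white-noise or mean-gradient driving, this gives the bound (10) on the Richardson numbers and the exponent inequality (13). With both kinds of driving, it also gives the heat-transport bound (20).

We have not determined the anomalous exponents, nor proved that BO scaling occurs in the unmatched Brandenburg model. We have shown that it needs the pressure-like term $\Pi$. In a real fluid the pressure does enter the heat-flux budget [10]. The absence of BO scaling in a matched shell model is thus built into its coefficients, and it is not evidence against BO scaling in real convection.
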